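\documentclass{amsart}
\usepackage{amssymb}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thstar}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\fg{{\mathfrak g}}
\DeclareMathOperator\Ad{Ad}

\begin{document}
\title{Real Schubert calculus, invariant curves and $\CC^*$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reality of Schubert problems on a flag variety $G/P$ which consist of two arbitrary Schubert conditions and any number of divisors. We reduce it to the way one real divisor meets finitely many torus invariant curves. This allows us to prove that every such problem can have all of its solutions real, for every parabolic subgroup $P$ of every simple group $G$ which is not of type $F_4$. The type $F_4$ remains open.
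\end{abstract}
\maketitle

\section{Introduction}

Fulton asked how many solutions of an enumerative problem can be real \cite[p.~55]{Fulton}. In this article we answer his question for the most basic problems on flag varieties, those governed by the Chevalley formula. Here are two versions of the question, the second more general than the first.

\begin{itemize}
\item {\it Is the degree of a generalized Grassmannian attained by the real points of an intersection of real Schubert divisors?}
\item {\it Can real translates of two Schubert varieties and of the complementary number of Schubert divisors in $G/P$ meet transversally and only in real points?}
\end{itemize}

We call the problems in the second question \emph{simple Schubert problems}. Our main result is the following.

\begin{thstar}[Corollary \ref{cor:main}]
Let $G$ be a split real simple group, not of type $F_4$, and let $P$ be any parabolic subgroup. For every simple Schubert problem on $G/P$ there is a nonempty open set of real translates whose intersection is transverse and consists only of real points.
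\end{thstar}

For Grassmannians in type $A$ much more is known. All Schubert problems are fully real by the work of Vakil \cite{Vakil}, which followed that of Sottile \cite{SottileSpecial}. Mukhin, Tarasov and Varchenko \cite{MTV} proved that flags osculating the rational normal curve always give real solutions, and Purbhoo \cite{Purbhoo} extended this to the maximal orthogonal Grassmannian.

The closest predecessor of our result is Sottile's article \cite{SottileUnreal}. It treats simple Schubert problems on the flag varieties of type $A$ and on the maximal orthogonal Grassmannian, by letting a $\CC^*$-action degenerate the divisors one at a time. The method needs the coefficients in the Chevalley formula to be at most one. In the presence of larger coefficients the outcome can be the opposite one: the same article obtains problems on the Lagrangian Grassmannian with no real solutions. The reality of Schubert calculus on the other flag varieties is left open there and in the survey \cite{SottileSurvey}. Coefficients larger than one occur already on isotropic Grassmannians of lines, and in type $E_8$ they reach six.

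We keep Sottile's induction and determine what happens at a coefficient $d>1$. After rescaling, the $d$ solutions which come together are the points where the divisor meets a torus invariant curve of degree $d$. The curve does not depend on the solution under consideration, so only finitely many conditions arise.

\begin{thstar}[cf.~Theorem \ref{thm:criterion}]
Suppose that each Schubert divisor of $G/P$ has a real translate which meets every invariant curve coming from a Bruhat cover in distinct real points. Then all simple Schubert problems on $G/P$ are fully real.
\end{thstar}

It then remains to construct such translates. For simply laced groups we break all invariant curves into lines at the same time, using one root subgroup after another. This is in the spirit of Vakil's degenerations \cite{VakilLR}, applied to curves instead of Richardson varieties. In the other types a curve may degenerate to a multiple cover and signs matter. For types $B$ and $C$ we write the divisors down explicitly using binary forms, and for $G_2$ we use the contact grading.

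The article is organized as follows. Section \ref{sec:real} fixes the terminology. In Section \ref{sec:action} we study the $\CC^*$-action and prove the criterion. Section \ref{sec:construction} contains the constructions, and Section \ref{sec:conclusions} the main result, examples and the remaining question.

All varieties are defined over $\RR$, and by points we mean complex points. Open sets of real data are open in the Euclidean topology.

\section{Real Schubert problems}\label{sec:real}

Let $G$ be a simply connected, split simple group over $\RR$. We fix a split maximal torus $T$ and a Borel subgroup $B=TU$. We write $\Phi$ for the root system, $W$ for the Weyl group and $u_\gamma(\cdot)$ for the root subgroups.

Let $P\supset B$ be a parabolic subgroup and let $W^P$ be the set of minimal coset representatives. For $w\in W^P$ the Schubert variety $X_w$ is the closure of the cell $X_w^\circ=BwP/P$ and has dimension $\ell(w)$. The opposite Schubert variety $X^w$ has codimension $\ell(w)$. We write $w'\lessdot w$ if $w'<w$ in the Bruhat order and $\ell(w)=\ell(w')+1$. In that case $w=s_\beta w'$ for a positive root $\beta$.

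For a fundamental weight $\omega$ let $V_\omega$ be the irreducible representation with highest weight $\omega$. For each $\lambda\in W\omega$ we choose a real vector $v_\lambda\neq 0$ of weight $\lambda$. Let $\cO_\omega\subset V_\omega^*$ be the cone of nonzero multiples of $G$-translates of a highest weight vector. If $\omega$ is a character of $P$, then $\xi\in\cO_\omega$ defines the divisor
$$D(\xi)=\{gP:\ \xi(gv_\omega)=0\}\subset G/P .$$
These are the translates of the Schubert divisor associated to $\omega$, and the real translates are given by $\xi\in\cO_\omega(\RR)$.

\begin{defi}
A \emph{simple Schubert problem} on $G/P$ consists of $v,w\in W^P$ and of fundamental weights $\omega^1,\dots,\omega^m$, which are characters of $P$, where $m=\ell(w)-\ell(v)$. It is \emph{fully real} if for a nonempty open set of $g\in G(\RR)$ and $\xi_i\in\cO_{\omega^i}(\RR)$ the intersection
\begin{equation}\label{eq:problem}
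X_w\cap gX^v\cap D(\xi_1)\cap\dots\cap D(\xi_m)
\end{equation}
is transverse and all of its points are real.
\end{defi}

Transversality includes the requirement that the points are smooth on each of the intersected varieties. We use three standard facts.

\begin{enumerate}
\item General translates of subvarieties of $G/P$ do not meet if their codimensions add up to more than $\dim G/P$ \cite{Kleiman}.
\item Schubert varieties are normal \cite{RR}. Hence $X_w$ is smooth along $X_{w'}^\circ$ whenever $w'\lessdot w$.
\item A nonempty open set of real points of a smooth irreducible variety is Zariski dense. So in such a set we are free to make general choices.
\end{enumerate}

\section{$\CC^*$-action and invariant curves}\label{sec:action}

\subsection{Set-up and basic results}

Let $G/P_\omega\subset\PP(V_\omega)$ be the closed orbit. Take $\lambda\in W\omega$ and a root $\beta$ with $d=\langle\lambda,\beta^\vee\rangle>0$. The closure $C_{\lambda,\beta}$ of the image of
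$$\sigma\longmapsto [u_{-\beta}(\sigma)v_\lambda]$$
is a real rational normal curve of degree $d$, which joins the $T$-fixed points $[v_\lambda]$ and $[v_{s_\beta\lambda}]$. Every irreducible $T$-stable curve in $G/P_\omega$ is of this form, see e.g.~\cite{FW}. We call them \emph{invariant curves}.

\begin{defi}
The curve $C_{\lambda,\beta}$ is a \emph{Chevalley curve} if $\lambda=w'\omega$ for some $w'\in W$ with $w'\lessdot s_\beta w'$. A covector $\xi\in\cO_\omega(\RR)$ \emph{splits on} an invariant curve of degree $d$ if it has exactly $d$ distinct zeros on it, all of them real. We say that $\xi$ is \emph{split} if it splits on all Chevalley curves.
\end{defi}

Splitting on a curve is an open condition. After a small perturbation of $\xi$ we may therefore assume that
\begin{equation}\label{eq:nonzero}
\xi(v_\lambda)\neq0\quad\text{for all }\lambda\in W\omega .
\end{equation}
Then $\xi$ automatically splits on the curves of degree one. Moreover, it splits on $C_{\lambda,\beta}$ if and only if the polynomial $\xi(u_{-\beta}(\sigma)v_\lambda)$ has $d$ distinct real roots, and these roots are nonzero.

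\begin{ex}
In the Lagrangian Grassmannian of $\CC^4$, the graphs of the matrices $\left(\begin{smallmatrix}0&\sigma\\ \sigma&0\end{smallmatrix}\right)$ form an invariant conic. The graph of a real symmetric matrix $(a_{ij})$ defines a Schubert divisor, which meets this conic where $(\sigma-a_{12})^2=a_{11}a_{22}$. Thus splitting is a genuine restriction: it fails on an open set of real divisors.
\end{ex}

\subsection{Degenerating a divisor}

Let $\tau=2\rho^\vee:\CC^*\to T$ be the sum of the positive coroots. We write $h(\mu)=\langle\mu,2\rho^\vee\rangle$, so that $h(\beta)>0$ for positive roots $\beta$.

\begin{thm}\label{thm:criterion}
Assume that each of the cones $\cO_{\omega^1},\dots,\cO_{\omega^m}$ contains a split covector. Then every simple Schubert problem with the weights $\omega^1,\dots,\omega^m$ is fully real.
\end{thm}

\begin{proof}
We fix $v$ and prove by induction on $m$ the following stronger claim.

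\smallskip
{\it There is a nonempty open set of real $(g,\xi_1,\dots,\xi_m)$ such that, for all $w\in W^P$ of length $\ell(v)+m$, the intersection \eqref{eq:problem} is transverse, real and contained in $X_w^\circ$.}
\smallskip

It is enough to find one such tuple. Indeed, transverse real solutions persist under small real perturbations, and no new solutions appear because $X_w$ is compact.

For $m=0$ we take $g=1$. The intersection $X_w\cap X^v$ is empty if $w\ne v$, and it is the transverse real point $vP$ if $w=v$.

For $m>0$ we choose a general tuple $(g,\xi_1,\dots,\xi_{m-1})$ in the open set given by induction and put
$$Z=gX^v\cap D(\xi_1)\cap\dots\cap D(\xi_{m-1}).$$
Then $Z$ misses all Schubert varieties of dimension less than $\ell(v)+m-1$. Write $\omega=\omega^m$ and let $\xi\in\cO_\omega(\RR)$ be split and satisfy \eqref{eq:nonzero}. We show that $\xi_m=\xi\circ\tau(t)$ works for all small $t>0$. As $W$ is finite, we may treat one $w$ at a time.

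\emph{Step 1: the limit.} The cone over the image of $X_w$ in $\PP(V_\omega)$ lies in the span of $Bv_{w\omega}$. In this span $w\omega$ is the unique weight minimizing $h$, and it has multiplicity one. Let $p$ be the coordinate along $v_{w\omega}$. As sections on $X_w$,
\begin{equation}\label{eq:limit}
t^{-h(w\omega)}\,\xi\circ\tau(t)\longrightarrow \xi(v_{w\omega})\,p\qquad(t\to0).
\end{equation}
The section $p$ has no zeros on $X_w^\circ$. By compactness, for small $t$ all points of $Z\cap X_w\cap D(\xi_m)$ are close to $Z\cap(X_w\setminus X_w^\circ)$. This is a finite set. Each of its points $y$ is real, and is a transverse intersection point of $Z$ with a cell $X^\circ_{w'}$, where $w'\lessdot w$.

\emph{Step 2: coordinates near $y$.} Write $w=s_\beta w'$ with $\beta>0$. Put $\lambda=w'\omega$ and $d=\langle\lambda,\beta^\vee\rangle\geq0$. Let $U'\subset U$ be the usual product of root subgroups which acts simply transitively on $X^\circ_{w'}$. Consider the map
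$$U'\times\CC\longrightarrow X_w,\qquad (u,s)\longmapsto u\,u_{-\beta}(s)\,w'P .$$
It sends the locus $s\neq0$ to $X_w^\circ$. At $(1,0)$ the direction $\partial_s$ has the negative weight $-\beta$, while the tangent weights of $X_{w'}^\circ$ are positive. Since $X_w$ is smooth along $X^\circ_{w'}$, the map is \'etale at $(1,0)$, and by equivariance along the whole divisor $s=0$.

As $Z$ is transverse to $X_{w'}^\circ$, near $y$ the intersection $Z\cap X_w$ is transverse and is a smooth curve
$$s\longmapsto u(s)\,u_{-\beta}(s)\,w'P,$$
where $u(s)\in U'$ is holomorphic in $s$ and real for real $s$. On this curve $D(\xi_m)$ is defined by the function
$$f_t(s)=\xi\bigl(\tau(t)\,u(s)\,u_{-\beta}(s)\,v_\lambda\bigr).$$
Since $w\omega=\lambda-d\beta$, we have $p(u(s)u_{-\beta}(s)v_\lambda)=cs^d$ with $c\ne0$. By \eqref{eq:limit} and Rouch\'e's theorem, $f_t$ has exactly $d$ zeros, counted with multiplicity, in a fixed small disc around $s=0$.

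\emph{Step 3: rescaling.} Let $d>0$ and substitute $s=t^{h(\beta)}\sigma$. Then $\tau(t)u_{-\beta}(s)\tau(t)^{-1}=u_{-\beta}(\sigma)$, while $\tau(t)u(s)\tau(t)^{-1}$ tends to the identity. Hence
$$t^{-h(\lambda)}f_t\bigl(t^{h(\beta)}\sigma\bigr)\longrightarrow \xi\bigl(u_{-\beta}(\sigma)v_\lambda\bigr)\qquad(t\to0),$$
locally uniformly in $\sigma\in\CC$. The curve $C_{\lambda,\beta}$ is a Chevalley curve, so the limit has $d$ distinct, nonzero real roots. The functions on the left are real on the real axis. Thus for small $t$ the function $f_t$ has $d$ simple, nonzero real zeros near $s=0$. By Step 2 there are no others. They give transverse real solutions in $X_w^\circ$, which proves the claim.
\end{proof}

\section{Construction of split divisors}\label{sec:construction}

\subsection{Simply laced groups}

Here we obtain more than we need.

\begin{prop}\label{prop:ADE}
Let $G$ be of type $A$, $D$ or $E$. For every fundamental weight $\omega$ there is $\xi\in\cO_\omega(\RR)$ which splits on all invariant curves.
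\end{prop}

\begin{proof}
We list the positive roots $\gamma_1,\dots,\gamma_N$ so that the heights do not increase. Let $U_j$ be the group generated by the root subgroups of $\gamma_1,\dots,\gamma_j$. It is normal in $B$. We prove by descending induction on $j$ that some $\xi$ splits on all $U_j$-stable invariant curves. The case $j=0$ is the proposition. For $j=N$ the only such curve is the Schubert line, and the claim is clear.

Let $\xi$ work for $j$ and satisfy \eqref{eq:nonzero}. Put $\gamma=\gamma_j$, and let $C=C_{\lambda,\beta}$ be a $U_{j-1}$-stable curve of degree $d$. It is enough to show that $\xi\circ u_\gamma(t)$ splits on $C$ for all large real $t$.

If $\gamma=\pm\beta$, then $u_\gamma(t)$ acts on $C$ by real automorphisms. So $C$ is $U_j$-stable and there is nothing to prove. Assume that $\beta$ and $\gamma$ are linearly independent, and expand
$$u_\gamma(t)\,u_{-\beta}(\sigma)\,v_\lambda=\sum_{a,b\geq0}\sigma^at^b\,v_{a,b},$$
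where $v_{a,b}$ is a real vector of weight $\lambda-a\beta+b\gamma$. Let $\Delta$ be the convex hull of the pairs $(a,b)$ with $v_{a,b}\ne0$. Its upper boundary lies over the interval $0\leq a\leq d$. Consider an edge $e$ of this boundary, with left vertex $(a_0,b_0)$ and primitive direction $(p,q)$, where $p>0$. Put
$$v_e(z)=\sum_{i\geq0}z^i\,v_{a_0+ip,\,b_0+iq},\qquad \delta=-p\beta+q\gamma .$$
For $z\neq0$, the point $[v_e(z)]$ is the limit of $[u_\gamma(t)u_{-\beta}(\sigma)v_\lambda]$ as $t\to\infty$ with $\sigma^pt^q=z$. The torus acts on the parameter $z$ through the character $\delta$. Therefore the points $[v_e(z)]$ sweep out an invariant curve $C_e$, whose root is proportional to $\delta$.

\emph{The curve $C_e$ is $U_j$-stable.} Let $\Lambda$ be the fibre over $t=\infty$ of the closure of the family of curves $u_\gamma(t)C$. It has dimension one and contains $C_e$. It is stable under the root subgroup of $\gamma$, which acts on the family by translating $t$. It is stable under $U_{j-1}$, because every curve $u_\gamma(t)C$ is. The connected group $U_j$ thus preserves each irreducible component of $\Lambda$.

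\emph{We have $p=1$.} The roots in the plane spanned by $\beta$ and $\gamma$ form a system of type $A_1\times A_1$ or $A_2$. Each of them is a combination of $\beta$ and $\gamma$ with coefficients in $\{0,\pm1\}$. As $(p,q)$ is primitive, it follows that $p=1$ and that $\delta$ is a root.

Consequently $[v_e(1)]=u_\delta(c)[v_e(0)]$ for some $c\neq0$. Comparing weight components we see that $c$ is real and that $v_e(z)=u_\delta(cz)v_e(0)$ for all $z$. By the inductive hypothesis, the polynomial $\xi(v_e(z))$ has distinct, nonzero real roots, and their number is the horizontal length of $e$.

Now substitute $\sigma=zt^{-q}$ in $\xi(u_\gamma(t)u_{-\beta}(\sigma)v_\lambda)$. After division by a monomial in $z$ and $t$, this function converges to $\xi(v_e(z))$ as $t\to\infty$. Each root $z_0$ of the limit gives, for large $t$, a real root $\sigma\sim z_0t^{-q}$. Different edges have different slopes $q$, so all these roots are distinct. The horizontal lengths of the edges add up to $d$, which finishes the proof.
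\end{proof}

\begin{rem}
The hypothesis on $G$ was used only to get $p=1$. In a root system of type $B_2$ one may have $p=2$. Then we must solve $\sigma^2t^q=z_0$, and the sign of $z_0$ becomes relevant.
\end{rem}

\subsection{Symplectic groups}\label{sec:C}

We start with notation common to types $B_n$ and $C_n$. The standard representation $V$ has a basis $e_1,\dots,e_n,e_{\bar n},\dots,e_{\bar1}$, where $e_a$ is paired with $e_{\bar a}$. In type $B_n$ there is an additional vector $e_0$ in the middle. We set $\bar{\bar a}=a$, and we let $|a|\in\{1,\dots,n\}$ be the index $a$ with its bar removed.

Let $k\leq n$ in type $C_n$ and $k\leq n-1$ in type $B_n$. The closed orbit for $\omega_k$ parametrizes isotropic $k$-dimensional subspaces $E\subset V$. A real isotropic $k$-dimensional subspace $F\subset V^*$ defines $\xi_F\in\cO_{\omega_k}(\RR)$, which vanishes at $E$ if and only if some nonzero element of $F$ annihilates $E$. For $x\in F$ we write $x_c=x(e_c)$, and for a set of indices $J$ we put
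$$F_J=\{x\in F:\ x_c=0\text{ for all }c\in J\}.$$

All invariant curves have degree at most two. In both types there are conics formed by the subspaces
\begin{equation}\label{eq:conic}
\langle e_c:c\in J\rangle\oplus\langle e_a+\sigma e_b,\ e_{\bar b}+\eta\sigma e_{\bar a}\rangle .
\end{equation}
Here $J$ has $k-2$ elements, the indices in $J\cup\{a,b\}$ are nonzero and remain distinct after removing the bars, and $\eta=\pm1$ is the sign which makes the subspace isotropic. In type $C_n$ there are no other invariant conics.

\begin{lemma}\label{lem:conic}
Suppose that $\dim F_J=2$, that $x_a$ and $x_b$ are linearly independent on $F_J$, and that the quadratic form $x_bx_{\bar b}-\eta\, x_ax_{\bar a}$ takes both signs on $F_J$. Then $\xi_F$ splits on the conic \eqref{eq:conic}.
\end{lemma}

\begin{proof}
Assigning to $\sigma\in\PP^1$ the kernel of $x_a+\sigma x_b$ is a real isomorphism $\PP^1\to\PP(F_J)$. The linear form $x_{\bar b}+\eta\sigma x_{\bar a}$ vanishes on this kernel exactly when the quadratic form does.
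\end{proof}

\begin{prop}\label{prop:C}
In type $C_n$, for every $k\leq n$ there is a split covector in $\cO_{\omega_k}(\RR)$.
\end{prop}

\begin{proof}
Let $R$ be the space of real binary forms of degree $k-1$ in $(\cos\frac\theta2,\sin\frac\theta2)$. Its complexification is spanned by the functions $e^{im\theta}$, where $m$ runs from $-\frac{k-1}2$ to $\frac{k-1}2$ in steps of one. For $f,g\in R$ consider
$$H(\theta)=f(\theta)g(\theta+\pi)-f(\theta+\pi)g(\theta).$$
A pair of frequencies $m,m'$ contributes to $H$ only if $m-m'$ is odd. In that case $|m+m'|\leq k-2$ and $m+m'\equiv k \pmod 2$. Hence $H$ is a binary form of degree $k-2$ in $(\cos\theta,\sin\theta)$, and it is zero if $k=1$.

Fix $0<\theta_1<\dots<\theta_n<\pi$. On the $(k-1)$-dimensional space of such forms, any $k-1$ of the evaluations at the $\theta_a$ are a basis of the dual space. Since $n\geq k$, there are real numbers $c_1,\dots,c_n$, all nonzero, with $\sum_ac_aH(\theta_a)=0$ for all $f,g$. This says that the vectors
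$$x_a=c_af(\theta_a),\qquad x_{\bar a}=f(\theta_a+\pi)\qquad(1\leq a\leq n,\ f\in R)$$
form a $k$-dimensional subspace $F$ which is isotropic for $\sum_a(x_ay_{\bar a}-x_{\bar a}y_a)$.

We identify $\RR/2\pi\mathbb Z$ with $\PP^1(\RR)$. Each coordinate $x_c$ is a nonzero multiple of the evaluation at one of $2n$ distinct points. So $F_J$ consists of the products of a fixed form of degree $k-2$ with an arbitrary linear form, and $x_a,x_b$ are independent on it. In $\PP(F_J)\cong\RR/2\pi\mathbb Z$ the two zeros of $x_ax_{\bar a}$ are antipodal, and so are the two zeros of $x_bx_{\bar b}$. These two pairs interlace. Therefore $x_bx_{\bar b}$ takes opposite signs at the two zeros of $x_ax_{\bar a}$, and Lemma \ref{lem:conic} applies for either value of $\eta$.

Thus $\xi_F$ splits on all invariant conics, and a small perturbation takes care of the lines.
\end{proof}

\begin{rem}
For equally spaced angles the space of values of the functions in $R$ is the cyclically symmetric point of the positive Grassmannian, see \cite{Karp}. What matters for us is that the symplectic form pairs antipodal points.
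\end{rem}

\subsection{Odd orthogonal groups}

We use the quadratic form $z_0^2+\sum_az_az_{\bar a}$ on $V$. The dual form on $V^*$ is $\sum_{a=0}^n\varphi_a$, where
$$\varphi_0=x_0^2,\qquad \varphi_a=4x_ax_{\bar a}\quad(1\leq a\leq n).$$
In \eqref{eq:conic} we now have $\eta=-1$. The short roots give one more family of invariant conics:
\begin{equation}\label{eq:short}
\langle e_c:c\in J\rangle\oplus\langle e_a+\sigma e_0-\sigma^2e_{\bar a}\rangle,
\end{equation}
where $J$ has $k-1$ elements and $1\leq a\leq n$. If $F_J$ is spanned by one vector $x$, then $\xi_F$ restricts to a nonzero multiple of $x_a+\sigma x_0-\sigma^2x_{\bar a}$. So $\xi_F$ splits on \eqref{eq:short} as soon as
\begin{equation}\label{eq:shortsign}
\varphi_0(x)+\varphi_a(x)>0 .
\end{equation}
For a set $J$ we denote by $K\subset\{1,\dots,n\}$ the complement of $\{|c|:c\in J\}$. In this type we take advantage of the fact that only Chevalley curves matter.

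\begin{lemma}\label{lem:cover}
If \eqref{eq:short} is a Chevalley curve, then $a=\max K$.
\end{lemma}

\begin{proof}
We write elements of $W$ as signed permutations and order the indices by $1<\dots<n<\bar n<\dots<\bar1$. Let the curve come from $w'\lessdot w$. Then $w$ is obtained from $w'$ by replacing the entry $a$, in some position $i\leq k$, by $\bar a$. The other entries in the first $k$ positions form $J$.

Suppose that $b\in K$ and $b>a$. Then an entry $c\in\{b,\bar b\}$ occurs in a position $j>k$, and $a<c<\bar a$. The following changes of the entries in positions $(i,j)$ are given by reflections and increase the length:
$$(a,c)\to(c,a)\to(c,\bar a)\to(\bar a,c).$$
Hence $\ell(w)\geq\ell(w')+3$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:B}
In type $B_n$, for every $k\leq n$ there is a split covector in $\cO_{\omega_k}(\RR)$.
\end{prop}

\begin{proof}
The weight $\omega_n$ is minuscule, so all its invariant curves are lines. Let $k\leq n-1$.

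Choose general real numbers $z_1<\dots<z_n$ and a small $\varepsilon>0$. Put $r_0=0$, and for $1\leq a\leq n$ put $r_a=1+\varepsilon z_a$ and $t_a=\sqrt{r_a}$. Let $L$ be the polynomial of degree at most one with $L(0)=(-1)^n$ and $L(1)=(-1)^{k-1}$. Define
$$c_a=\frac{L(r_a)}{\prod_{0\leq b\leq n,\ b\neq a}(r_a-r_b)}\qquad(0\leq a\leq n).$$
These numbers are nonzero and $c_0>0$. Let $F$ consist of the vectors
$$x_0=\sqrt{c_0}\,f(0),\qquad x_a=f(t_a),\qquad x_{\bar a}=\tfrac14c_af(-t_a),$$
where $f$ is a real polynomial of degree less than $k$. The product $L(t^2)f(t)f(-t)$ is a polynomial in $t^2$ of degree at most $k\leq n-1$. By the Lagrange interpolation formula $\sum_{a=0}^n\varphi_a=0$ on $F$, so $F$ is isotropic.

Let $J$ have $j\in\{k-2,k-1\}$ elements, and put $t_{\bar a}=-t_a$. The space $F_J$ consists of the polynomials $f=l\cdot\prod_{c\in J}(t-t_c)$ with $\deg l<k-j$. For $a\in K\cup\{0\}$, with $t_0=0$, we get
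\begin{equation}\label{eq:cJ}
\varphi_a=c_a^J\,l(t_a)\,l(-t_a),\qquad
c_a^J=c_a\prod_{c\in J}(r_{|c|}-r_a)=\frac{(-1)^jL(r_a)}{\prod_{b\in K\cup\{0\},\ b\neq a}(r_a-r_b)} .
\end{equation}

First consider a Chevalley curve of the form \eqref{eq:short}. Here $j=k-1$ and we may take $l=1$. The first formula for $c_0^J$ shows that it is positive. By Lemma \ref{lem:cover} the denominator of $c_a^J$ is positive, and its numerator is close to $(-1)^{k-1}L(1)=1$. So \eqref{eq:shortsign} holds.

Now consider a conic \eqref{eq:conic}, so that $j=k-2$. The forms $x_a$ and $x_b$ are independent on $F_J$ because $t_a\neq t_b$. By Lemma \ref{lem:conic} it remains to show that $\varphi_a+\varphi_b$ takes both signs on $F_J$ for any two distinct $a,b\in K$. For $l=l_0+l_1t$ we have
$$\varphi_a+\varphi_b=(c_a^J+c_b^J)\,l_0^2-(c_a^Jr_a+c_b^Jr_b)\,l_1^2 .$$
By \eqref{eq:cJ},
$$\lim_{\varepsilon\to0}\frac{c_a^J}{c_b^J}=-\prod_{i\in K\setminus\{a,b\}}\frac{z_b-z_i}{z_a-z_i}.$$
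The set $K$ has $n-k+2\geq3$ elements, so the product is nonempty. As the $z_i$ are general, the limit is different from $-1$. Since $r_a$ and $r_b$ tend to $1$, the numbers $c_a^J+c_b^J$ and $c_a^Jr_a+c_b^Jr_b$ are nonzero and have the same sign for small $\varepsilon$. Hence $\varphi_a+\varphi_b$ takes both signs.

There are finitely many curves, so one $\varepsilon$ works for all of them.
\end{proof}

\subsection{The group $G_2$}

Let $\alpha$ be the short and $\beta$ the long simple root, and let $\theta=3\alpha+2\beta$ be the highest root.

\begin{prop}\label{prop:G}
In type $G_2$ both cones $\cO_\omega$ contain a split covector.
\end{prop}

\begin{proof}
For $0\leq i\leq5$ let $\lambda_i$ be the image of $\omega$ under the minimal coset representative of length $i$. An element of $W$ of length $i$ sends $\omega$ to $\lambda_i$ or to $\lambda_{i-1}$. Hence a Chevalley curve joins $\lambda_i$ and $\lambda_j$ with $|i-j|\leq2$. Its degree is the integer $d$ for which $\lambda_i-\lambda_j$ is $d$ times a root.

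For $\omega=2\alpha+\beta$ the weights $\lambda_0,\dots,\lambda_5$ are
$$2\alpha+\beta,\quad\alpha+\beta,\quad\alpha,\quad-\alpha,\quad-\alpha-\beta,\quad-2\alpha-\beta .$$
The only Chevalley curve which is not a line is the conic joining $\pm\alpha$. It spans the sum of the weight spaces $\alpha,0,-\alpha$ of the seven-dimensional representation. The cone $\cO_\omega$ consists of all nonzero isotropic covectors. The remaining four weight spaces form two hyperbolic planes, so any real linear form on the span of the conic extends to a real isotropic covector. We extend one which splits on the conic.

For $\omega=\theta$ the weights are
$$\theta,\quad3\alpha+\beta,\quad\beta,\quad-\beta,\quad-3\alpha-\beta,\quad-\theta .$$
Apart from lines there are at most three Chevalley curves: the twisted cubics $C_+$ joining $\lambda_1,\lambda_2$ and $C_-$ joining $\lambda_3,\lambda_4$, and the conic joining $\pm\beta$.

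We identify $\fg^*$ with $\fg$ by the Killing form $\kappa$, and we write $(e_\gamma,h_\gamma,f_\gamma)$ for the $\mathfrak{sl}_2$-triple of a root $\gamma$. The element $h_\theta$ grades $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$. Each of the spaces $\fg_{\pm1}$ is the space of binary cubics for the group $SL_2$ of the root $\alpha$, and $C_\pm\subset\PP(\fg_{\pm1})$ is its closed orbit. The map $[f_\theta,\cdot\,]:\fg_1\to\fg_{-1}$ is a real isomorphism which commutes with this $SL_2$.

Choose a real $y_1\in\fg_1$ which splits on $C_-$. Then $[f_\theta,y_1]$ splits on $C_+$. We can write $y_1=[\phi,e_\theta]$ with a real $\phi\in\fg_{-1}$, and then
$$\Ad(\exp\phi)\,e_\theta=e_\theta+y_1+y_0+y_{-1}+y_{-2},\qquad y_i\in\fg_i .$$
Let $\xi\in\cO_\theta(\RR)$ be the image of this element under $\Ad(\exp zf_\theta)$, for a large real $z$. Its components of degrees $1$, $0$ and $-1$ are
$$y_1,\qquad y_0-zh_\theta,\qquad y_{-1}+z[f_\theta,y_1].$$
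So $\xi$ splits on $C_-$, and for large $z$ it splits on $C_+$. On the conic $e_\beta-\sigma h_\beta-\sigma^2f_\beta$ it gives a quadratic polynomial with discriminant
$$\kappa(\xi,h_\beta)^2+4\kappa(\xi,e_\beta)\kappa(\xi,f_\beta)=\kappa(h_\theta,h_\beta)^2z^2+O(z).$$
The roots $\theta$ and $\beta$ are not orthogonal, so this is positive for large $z$.
\end{proof}

\section{Main result, examples and conclusions}\label{sec:conclusions}

Combining Theorem \ref{thm:criterion} with Propositions \ref{prop:ADE}, \ref{prop:C}, \ref{prop:B} and \ref{prop:G} we obtain the result announced in the introduction.

\begin{cor}\label{cor:main}
If $G$ is not of type $F_4$, then every simple Schubert problem on every flag variety $G/P$ is fully real.
\end{cor}

Taking $v=1$ and all the weights equal answers the first question of the introduction, for these groups.

\begin{cor}
If $G$ is not of type $F_4$, then every Schubert variety $X_w\subset G/P_\omega\subset\PP(V_\omega)$ has a transverse section by $\dim X_w$ real hyperplanes which consists of $\deg X_w$ real points. The hyperplanes can be chosen to cut out Schubert divisors of $G/P_\omega$.
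\end{cor}

\begin{ex}
The isotropic lines in a symplectic $\PP^5$ form a smooth hyperplane section of the Grassmannian of lines, of dimension $7$ and degree $14$. Hence there are seven real coisotropic three-dimensional subspaces of $\PP^5$ such that all $14$ isotropic lines meeting them are real. Similarly, five real Schubert divisors on the adjoint variety of $G_2$ can meet in $18$ real points.
\end{ex}

Our results concern problems with at most two conditions that are not divisors, and we make no claim about other Schubert problems. Among simple problems, only the type $F_4$ is not covered. Theorem \ref{thm:criterion} is valid there too, so it would be enough to find one split covector for each of the four fundamental weights. We have not found them. The proof of Proposition \ref{prop:ADE} meets edges with $p=2$, and we have no explicit model like those in types $B$ and $C$ to control the resulting signs.

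\begin{question}
Does each of the four cones $\cO_\omega$ of the split group $F_4$ contain a split covector?
\end{question}

\end{document}
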